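\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1.3in,vmargin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\DD{\mathbb D}
\newcommand\KK{\mathbb K}
\newcommand\cH{\mathcal H}
\newcommand\cB{\mathcal B}
\newcommand\cZ{\mathcal Z}
\newcommand\mm{\mathfrak m}
\newcommand\nn{\mathfrak n}
\newcommand\gt{\mathbin{\hat\otimes}}
\newcommand\ev{\mathrm{ev}}
\newcommand\cl{\mathrm{cl}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sym}{Sym}

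\begin{document}

\title[Dirac families for all twisted K-theory classes]{Dirac families for all twisted K-theory classes of a compact Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact, simple, simply connected Lie group of rank $r$. Its twisted K-theory is a sum of $2^{r-1}$ cyclic groups, but the families of cubic Dirac operators attached to positive energy representations of $LG$ fill only one of them. We construct families for all the others, at every level. This answers a question of Mickelsson which was open even for $SU(4)$. To each element of dimension zero in the fusion ideal we attach an operator localized in an arc of the circle. It is built from a Dirac operator on a sphere bundle over $G/T$ and from linear isomorphisms between representations of $G$ of equal dimension. We couple $r-1$ such operators to the cubic Dirac operator and prove that the $2^{r-1}$ resulting affine families of Fredholm operators form a basis of the twisted K-theory.
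\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the problem of producing cocycles in twisted K-theory from representation theory. Twisted K-groups were defined for torsion twists by Donovan and Karoubi \cite{DK}, and for arbitrary classes in $H^3$ by Rosenberg \cite{Ro}. A cocycle is a family of Fredholm operators on a bundle of projective Hilbert spaces. Spectral sequences often determine the groups, but they do not exhibit the families.\\

The main source of explicit families is the loop group $LG$ of a compact, simple, simply connected Lie group $G$. A positive energy representation of level $k\ge 0$, tensored with the spin module, has level $h=k+h^\vee$ and carries a cubic Dirac operator $\DD$. Coupling $\DD$ to connections $A$ on the circle gives a gauge equivariant family $\DD_A$, and hence a twisted K-theory class on the space $G$ of holonomies \cite{Mi04}. Freed, Hopkins and Teleman proved that these classes form a basis of the \emph{equivariant} group $K^*_G(G,h)$. This group is the fusion ring $R/I$, where $R=R(G)$ and $I$ is the fusion ideal \cite{FHT1,FHT2}. The construction has since been carried over to other settings, among them decomposable twists \cite{HaM} and, in the work of Hekmati and Mickelsson \cite{HM}, a Banach Lie group of infinite rank.\\

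On $G$ itself, however, the construction misses almost all of the ordinary twisted K-theory. By the work of Braun \cite{Br} and Douglas \cite{Do1},
$$K^*(G,h)\cong(\ZZ/c)^{2^{r-1}},$$
where $r$ is the rank and $c$ is the greatest common divisor of the dimensions of the elements of $I$. Once the equivariance is forgotten, all the Dirac families become multiples of a single class. Mickelsson therefore asked for a representation theoretic construction of Fredholm families for \emph{all} classes, and noted that none was known even for $SU(n)$ with $n>3$ \cite[\S5]{Mi08}. For $SU(3)$ the second summand is accounted for by twisted conjugacy classes \cite{MMS,GG}. For $SU(n)$, boundary states that are expected to carry the missing charges were proposed in \cite{GGR}; as far as we know, they have not been turned into a basis of Fredholm families.\\

We solve the problem for all $G$ and all levels. The idea is as follows. If $f\in I$, then $f\otimes\DD_A$ is homotopic to an invertible family. If also $\dim f=0$, it is homotopic to an invertible family in a second way, which breaks the $G$-symmetry. The two homotopies together give a new class. We write down the first homotopy using only gauge transformations supported in a small arc. Homotopies supported in disjoint arcs do not interfere, so they can be performed simultaneously.

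\begin{definition}\label{defect}
A \emph{defect} in an arc $O\subset S^1$ consists of a closed Riemannian $G$-manifold $X$, a graded equivariant Dirac bundle $\mathcal E$ on $X$, and a smooth map $\gamma\colon X\to LG$ such that $\gamma(gx)=g\gamma(x)g^{-1}$ and every loop $\gamma(x)$ equals $1$ outside $O$. Let $L$ be the pullback by $\gamma$ of the line bundle of the level $h$ central extension, with an invariant connection. Let $D$ and $D'$ be the Dirac operators of $\mathcal E$ and $\mathcal E\otimes L$. The \emph{class} of the defect is
$$f=\ind D'-\ind D\in R.$$
The defect is \emph{balanced} if $\ind D$ and $\ind D'$ both have dimension zero.
\end{definition}

The components of $X$ may have different dimensions. For a balanced defect we choose odd self-adjoint operators $m,m'$ whose squares are the projections onto $\ker D$ and $\ker D'$. Thus $m$ and $m'$ are linear isometries between the even and odd parts of the kernels. The action of the central extension lifts $\gamma$ to a unitary operator $\hat\gamma$ from the Hilbert space of $\DD+D'$ to that of $\DD+D$. From now on $\DD$ belongs to the vacuum representation. Given balanced defects in disjoint arcs, indexed by a finite set $S$, and a connection $A$ supported in a further arc, we put
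\begin{equation}\label{family}
\DD^S_{A,z}=\DD_A+\sum_{j\in S}\bigl((1-z_j)B_j+z_jB'_j\bigr),\qquad z\in[0,1]^S,
\end{equation}
where, for a small constant $\epsilon>0$,
$$B_j=\epsilon D_j+m_j,\qquad B_j'=\hat\gamma_j\bigl(\DD+\epsilon D'_j+m'_j\bigr)\hat\gamma_j^{-1}-\DD .$$
Let $\mm\subset R$ be the augmentation ideal and put $\cZ=(I\cap\mm)/\mm I$.

\begin{theorem}\label{main}
Let $G$ be a compact, simple, simply connected Lie group of rank $r$ and dimension $d$, and let $h\ge h^\vee$.
\begin{enumerate}
\item[$(i)$] The operators \eqref{family} are self-adjoint with compact resolvent, gauge equivariant, and invertible on the boundary of the cube. They define a class $[\DD^S]\in K^{d-|S|}(G,h)$.
\item[$(ii)$] Every element of $I\cap\mm$ is the class of a balanced defect on the union of $G\times_TS^2$ and a point. The group $\cZ$ is generated by $r-1$ elements.
\item[$(iii)$] Take $N$ balanced defects in disjoint arcs whose classes generate $\cZ$. Then the classes $[\DD^S]$, $S\subset\{1,\dots,N\}$, generate $K^*(G,h)$. If $N=r-1$, they form a basis of $K^*(G,h)$ as a $\ZZ/c$-module.
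\end{enumerate}
\end{theorem}

The defects can be found from Weyl's dimension formula alone (Remark \ref{recipe}), and for $SU(n)$ we list them in Example \ref{sun}. The other twists need no new families. The groups vanish for $0<h<h^\vee$, inversion in $G$ reverses the sign of $h$, and for $h=0$ generators are given by Hodgkin's theorem \cite{Ho}. We do not treat groups with non-trivial fundamental group.\\

Several ingredients have precedents. Relations in twisted K-theory coming from families of loops appear as D-brane instantons in \cite{MMS}, and through Bott's generating varieties in \cite{Do1}, where geometric representatives in twisted bordism are also studied. The comparison with a Koszul complex is Braun's idea \cite{Br}. The bound $r-1$ in $(ii)$ is in substance Douglas's case by case calculation \cite{Do1}, for which we include a uniform proof. What is new is the family \eqref{family}, and the theorem that such families give every class.\\

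The paper is organized in four further sections. Section 2 collects what we need about the Dirac family. In Section 3 we realize the fusion ideal by defects and prove $(ii)$. Section 4 contains the analysis of the coupled operators and the proof of $(i)$. In Section 5 we assemble the operators into one equivariant class, which compares the twisted K-theory with a Koszul complex, and deduce $(iii)$.

\section{The Dirac family and the twisted K-theory of $G$}

Let $T\subset G$ be a maximal torus, with Weyl group $W$, weight lattice $\Lambda$, Weyl vector $\rho$ and highest root $\theta$. We identify the coroot lattice $Q^\vee$ with a sublattice of $\Lambda$ by the inner product with $(\theta,\theta)=2$. Fix a base point on $S^1$. An arc is a closed interval which avoids the base point.

Let $\cH$ be the tensor product of the vacuum module of level $k$ with the spin module of $L\mathfrak g$. It is $\ZZ_2$-graded, and the central extension $\widehat{LG}$ acts on it at level $h$ by even unitaries. If $d$ is odd, $\cH$ is a graded Hilbert module over the Clifford algebra on one generator, and all operators are understood to be linear over this algebra. Write $L_0$ for the energy operator and $\cH^\infty$ for its space of smooth vectors. We use the following standard facts.

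\begin{enumerate}
\item[(D1)] The operator $\DD$ is odd and self-adjoint, and $\DD^2$ is a positive multiple of $L_0$ plus a constant. In particular $\DD$ has compact resolvent. We have $\DD_A=\DD+\psi(A)$, where $\psi(A)$ is bounded, odd, self-adjoint, and linear and norm continuous in $A$ \cite{Mi04,FHT2}.
\item[(D2)] If $\hat g$ is a lift of $g\in LG$, then $\hat g\,\DD_A\,\hat g^{-1}=\DD_{g\cdot A}$, with $g\cdot A=gAg^{-1}-dg\,g^{-1}$ \cite{Mi04,FHT2}.
\item[(D3)] The group $\widehat{LG}$ acts smoothly on $\cH^\infty$. The current $J(Y)$ representing $Y\in L\mathfrak g$ satisfies $\|J(Y)v\|\le C\|(1+L_0)^{1/2}v\|$, uniformly for $Y$ in a compact set \cite{GW,TL}.
\item[(D4)] Lifts of loops supported in disjoint arcs commute. The torus $T$ acts by conjugation on the fibre of $\widehat{LG}$ over a loop in $T$ of winding number $\xi\in Q^\vee$ through the weight $\pm h\xi$, the sign being a matter of convention \cite{PS,Wa}.
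\end{enumerate}

Fix an arc $O_*$. Let $\mathcal A$ be the space of smooth $\mathfrak g$-valued 1-forms supported in $O_*$, and $\mathcal G$ the group of smooth loops equal to $1$ outside $O_*$. The holonomy $\mathcal A\to G$ is a principal $\mathcal G$-bundle, equivariant for conjugation by $G$. So $\mathcal A$ and $\mathcal G$ can be used in place of the space of all connections and the based loop group. Let $\cB$ be the graded $G$-$C^*$-algebra of continuous $\mathcal G$-equivariant maps from $\mathcal A$ to the compact operators $\KK(\cH)$. Then
$$K_q(\cB)=K^{d-q}(G,h),\qquad K^G_q(\cB)=K_G^{d-q}(G,h).$$

We work in the $E$-theory of graded $C^*$-algebras \cite{HG}. All our algebras are separable and nuclear. Let $\mathcal S_\delta=C_0(-\delta,\delta)$, graded by parity. Its inclusion in $C_0(\RR)$ is a graded homotopy equivalence. A graded homomorphism $\mathcal S_\delta\gt B\to B'\gt\KK$ therefore defines an element of $E(B,B')$, and an element of $E^G(B,B')$ if it is equivariant. By the definition of the composition product, a class of the form $\phi\mapsto\phi(Q)$, followed by a class of the form $\phi\otimes b\mapsto\phi(Q')b$ with $Q'$ odd and graded commuting with all $b$, is given by $\phi\mapsto\phi(Q+Q')$.

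In particular, let $Q_{A,z}$, $z\in[0,1]^q$, be a $\mathcal G$-equivariant family of odd self-adjoint operators on $\cH\gt H$, with $H$ an auxiliary graded Hilbert space. Suppose that the resolvents are compact and norm continuous, and that there is no spectrum in $(-\delta,\delta)$ when $z$ is on the boundary. Then $\phi\mapsto\phi(Q_{A,z})$ defines a class in $K_0(\cB\otimes C_0((0,1)^q))=K_q(\cB)$. The family $\DD_A$ itself defines $[\DD]\in K_0^G(\cB)$.

For $\lambda\in\Lambda$ let $\chi_\lambda\in R$ be given by Weyl's character formula, and let $\pi\colon R(T)\to R$ be the $R$-linear map $e^\lambda\mapsto\chi_\lambda$. Put $w\cdot\lambda=w(\lambda+\rho)-\rho$ for $w\in W$, and $s_0\cdot\lambda=s_\theta\cdot\lambda+h\theta$. The fusion ideal $I$ is spanned by the elements
\begin{equation}\label{KW}
\chi_\lambda+\chi_{s_0\cdot\lambda}\quad(\lambda\in\Lambda)\qquad\text{and}\qquad\chi_\lambda\quad(s_0\cdot\lambda=\lambda).
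\end{equation}
The ring $R$ is a polynomial ring over $\ZZ$ in $r$ variables, and $R/I$ is a free abelian group of finite rank.

\begin{theorem}[Freed--Hopkins--Teleman \cite{FHT1,FHT2}]\label{FHT}
We have $K_1^G(\cB)=0$, and the map $R\to K_0^G(\cB)$, $x\mapsto x[\DD]$, is surjective with kernel $I$.
\end{theorem}

\section{Defects and the fusion ideal}

We begin with a convenient form of the generators \eqref{KW}. Put $\Sigma=\sum_{j=0}^{h-1}e^{j\theta}$.

\begin{lemma}\label{string}
We have $I=\pi(\Sigma\, R(T))$.
\end{lemma}

\begin{proof}
Since $\chi_{s_\theta\cdot\mu}=-\chi_\mu$, the generators of the first kind are the differences
$$\chi_{\mu+h\theta}-\chi_\mu=\pi\bigl((e^\theta-1)e^\mu\Sigma\bigr).$$
If $s_0\cdot\lambda=\lambda$, then $(\lambda+\rho,\theta)=h$ and $s_\theta\cdot(\lambda-j\theta)=\lambda-(h-j)\theta$. Hence $\chi_\lambda=\sum_{j=0}^{h-1}\chi_{\lambda-j\theta}$, which lies in $\pi(\Sigma R(T))$.

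Conversely, let $\lambda$ be arbitrary. Modulo $I$, the function $j\mapsto\chi_{\lambda+j\theta}$ is defined on $\ZZ/h$. It changes sign under the involution $j\mapsto-j-(\lambda+\rho,\theta)$. At a fixed point we can choose the integer $j$ so that $(\lambda+j\theta+\rho,\theta)$ is $0$ or $h$, so the function vanishes there. Its sum $\pi(e^\lambda\Sigma)$ is thus zero modulo $I$.
\end{proof}

In particular $c>0$, because $\chi_{h\theta}-1\in I$.

\begin{proposition}\label{realize}
Let $O$ be an arc and $f\in I$. Then $f$ is the class of a defect in $O$ with $X=G\times_TS^2$. If $\dim f=0$, the defect can be balanced by adding an isolated point to $X$.
\end{proposition}

\begin{proof}
Let $\iota\colon SU(2)\to G$ be the root subgroup of $\theta$. Choose a smooth function $\varphi(t)$ which equals $0$ before $O$ and $\pi$ after $O$, and put $b(t)=\mathrm{diag}(e^{i\varphi(t)},e^{-i\varphi(t)})$. For $u\in SU(2)$ the loop
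$$\gamma_u(t)=\iota\bigl(b(t)\,u\,b(t)^{-1}u^{-1}\bigr)$$
equals $1$ outside $O$, and depends only on the image of $u$ in $S^2=SU(2)/U(1)$. The torus $T$ normalizes $\iota(SU(2))$ and rotates this sphere, with weights $\pm\theta$ at the poles. The map $u\mapsto\gamma_u$ is $T$-equivariant, so $\gamma[g,u]=g\gamma_ug^{-1}$ is a well-defined equivariant map on $X$. At one pole $\gamma_u$ is the constant loop. At the other it is the loop $\iota(b(t)^2)$ in $T$, of winding number $\theta$. By (D4) the weights of $L$ at the two poles are $0$ and $\pm h\theta$.

Give $X$ an invariant almost complex structure, compatible with the complex structure of $G/T$ for which the line bundle of weight $\lambda$ has index $\chi_\lambda$. For $a\in R(T)$ let $\mathcal E$ be the Dolbeault bundle twisted by the pullback of the graded bundle on $G/T$ defined by $a$. In the Atiyah--Bott formula for $\ind D'-\ind D$ the contributions of the first pole cancel, and those of the second give
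$$\ind D'-\ind D=\pi\Bigl(a\,\frac{e^{\pm h\theta}-1}{1-e^{\pm\theta}}\Bigr).$$
For any choice of the two signs the fraction is $\Sigma$ times a unit of $R(T)$. By Lemma \ref{string} every $f\in I$ arises in this way.

Finally, add a point carrying the constant loop and a graded vector space with trivial action. This changes both indices by the same arbitrary integer, and leaves $f$ unchanged.
\end{proof}

\begin{remark}\label{recipe}
Let $e^{\lambda_w}$, $w\in W$, be Steinberg's basis of $R(T)$ over $R$ \cite{St}. By Lemma \ref{string} the elements $g_w=\sum_{j=0}^{h-1}\chi_{\lambda_w+j\theta}$ generate $I$. Hence $\cZ$ is generated by the combinations $\sum n_wg_w$ with $n_w\in\ZZ$ and $\sum n_w\dim g_w=0$. To find defects as in Theorem \ref{main}$(iii)$ one thus solves a single linear equation, whose coefficients are given by Weyl's dimension formula. Shorter lists of generators of $I$ are given for all types in \cite{Do2}.
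\end{remark}

For a prime $p$ let $\mm_p=\mm+pR$. The next proof uses the K-theoretic nil-Hecke ring of \cite{KK,LSS}, and a resolution by the faces of the alcove similar to the one in \cite{Me}.

\begin{proposition}\label{count}
The group $\cZ$ is generated by $r-1$ elements.
\end{proposition}

\begin{proof}
The dimension maps the finitely generated group $I/\mm I$ onto $c\ZZ$ with kernel $\cZ$, so $I/\mm I\cong\ZZ\oplus\cZ$. It is therefore enough to show that $I/\mm_pI$ has dimension at most $r$ over $\kappa=R/\mm_p$ for every $p$. If $I\not\subset\mm_p$ the dimension is one, so we assume $I\subset\mm_p$.

Let $F$ be the fraction field of $R(T)$. The affine Weyl group $W_{\rm af}=W\ltimes Q^\vee$ acts on $F$ through $W$. Put $\alpha_0=-\theta$ and $s_0=t_\theta s_\theta$. In the twisted group ring $F\rtimes W_{\rm af}$ consider
$$\partial_i=(1-e^{-\alpha_i})^{-1}(1-e^{-\alpha_i}s_i),\qquad 0\le i\le r.$$
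These are idempotents satisfying the braid relations. Together with $R(T)$ they generate a ring $\mathsf H$, which is a free right $R(T)$-module on the products $\partial_w$, $w\in W_{\rm af}$ \cite{KK,LSS}. The subring $R$ is central.

The subring generated by $R(T)$ and $\partial_1,\dots,\partial_r$ is $\mathrm{End}_R(R(T))$, a matrix ring over $R$ of size $|W|$, and $\pi$ is an idempotent of rank one in it \cite{St,HLS}. So $\mathsf H$ is Morita equivalent to $\mathsf A=\pi\mathsf H\pi$. By Galois descent, $F\rtimes W_{\rm af}$ is the tensor product over $F^W$ of the matrix ring $F\rtimes W$ and the commutative ring $F[Q^\vee]^W$. Hence $\mathsf A$ embeds in $F[Q^\vee]^W$ and is commutative. It is projective over $R$, being a summand of $\mathsf H$.

For $J\subset\{0,\dots,r\}$ define the right module
$$N_J=\mathsf H\Big/\sum_{j\in J}(1-\partial_j)\mathsf H .$$
The product $\partial_j\partial_w$ is $\partial_{s_jw}$ if $s_jw>w$, and is $\partial_w$ otherwise. So $N_J$ is free over $R(T)$ on the cosets $W_J\backslash W_{\rm af}$. For $J$ a proper subset, multiplication by the idempotent $\partial_{w_J}$ of the longest element of $W_J$ identifies $N_J$ with $\partial_{w_J}\mathsf H$. Thus $N_J$ is projective. With the natural quotient maps, the modules $\bigoplus_{|J|=r-q}N_J$, $0\le q\le r$, form the chain complex of the triangulation of $\mathfrak t$ by alcoves, tensored with $R(T)$. They are therefore a projective resolution of length $r$ of $N=N_{\{0,\dots,r\}}$. As an $R$-module $N$ is free of rank $|W|$. Consequently $N\pi$ is projective of rank one over $R$, hence free, and $\mathsf A$ acts on it through an $R$-algebra homomorphism $\eta\colon\mathsf A\to R$. Put $\nn=\ker\eta$.

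Next let $t_\xi$ act on $F$ as multiplication by $e^{k\xi}$. Then
$$\partial_ie^\lambda=\frac{e^\lambda-e^{s_i\cdot\lambda}}{1-e^{-\alpha_i}},\qquad 0\le i\le r,$$
so $R(T)$ becomes a left $\mathsf H$-module. The subgroup $(1-\partial_i)R(T)=\ker\partial_i$ is spanned by the elements $e^\lambda+e^{s_i\cdot\lambda}$ and the $e^\lambda$ with $s_i\cdot\lambda=\lambda$. For $1\le i\le r$ these span $\ker\pi$, and \eqref{KW} gives $N\otimes_{\mathsf H}R(T)=R/I$. The ring $\mathsf A$ acts on $\pi R(T)=R$ through a second $R$-algebra homomorphism $\eta_k$. By Morita equivalence,
$$R/I\cong N\pi\otimes_{\mathsf A}\pi R(T)\cong R/\eta_k(\nn),$$
and so $I=\eta_k(\nn)$.

Now put $\bar{\mathsf A}=\mathsf A\otimes_R\kappa$, with augmentation ideal $\bar\nn=\nn\otimes_R\kappa$. Since $I^2\subset\mm_pI$, the map $\eta_k$ induces a surjection $\bar\nn/\bar\nn^2\to I/\mm_pI$. Our resolution gives a projective resolution of $N\pi\cong R$ over $\mathsf A$ of length $r$. It splits over $R$, so it remains exact after tensoring with $\kappa$. Hence $\mathrm{Tor}^{\bar{\mathsf A}}_{r+1}(\kappa,\kappa)=0$.

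Suppose that $y_1,\dots,y_{r+1}\in\bar\nn$ were independent modulo $\bar\nn^2$. Choose derivations $v_i\colon\bar{\mathsf A}\to\kappa$ at the augmentation with $v_i(y_j)=\delta_{ij}$. Because $\bar{\mathsf A}$ is commutative, the alternating sum of the permutations of $[y_1|\cdots|y_{r+1}]$ is a cycle in the bar complex. The cocycle $v_1\cup\dots\cup v_{r+1}$ takes the value $1$ on it. This contradicts the vanishing of $\mathrm{Tor}_{r+1}$, so $\dim\bar\nn/\bar\nn^2\le r$.
\end{proof}

Propositions \ref{realize} and \ref{count} prove part $(ii)$ of Theorem \ref{main}.

\section{Coupling the Dirac family to defects}

Consider finitely many defects, not necessarily balanced, in arcs $O_j$ which are disjoint from each other and from $O_*$. Put
$$H_j=L^2(X_j,\mathcal E_j),\qquad H_j'=L^2(X_j,\mathcal E_j\otimes L_j),$$
and let $P_j,P_j'$ be the projections onto $\ker D_j$ and $\ker D_j'$. The fibre of $L_j$ at $x$ is the line of operators on $\cH$ spanned by a lift of $\gamma_j(x)$. Applying these operators to vectors gives an even $G$-equivariant unitary
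$$\hat\gamma_j\colon\cH\gt H_j'\longrightarrow\cH\gt H_j .$$
Sums of operators acting in different factors are always graded tensor sums.

By (D3), $\hat\gamma_j$ preserves smooth sections with values in $\cH^\infty$. It carries the connection of $L_j$ to a connection $d+\Theta_j$ on the trivial bundle $X_j\times\cH^\infty$. Up to scalars, the values of the 1-form $\Theta_j$ are the currents of $-(d_X\gamma_j)\gamma_j^{-1}$, which are supported in $O_j$. Let $a_j(x)=\gamma_j(x)\cdot0$ be the gauge transform of the zero connection, and write $\cl$ for Clifford multiplication on $X_j$. By (D2) we have, on smooth sections,
\begin{equation}\label{conj}
\hat\gamma_j(\DD+\epsilon D_j')\hat\gamma_j^{-1}=\DD+\epsilon D_j+\Gamma_j,\qquad\Gamma_j=\psi(a_j)+\epsilon\,\cl(\Theta_j).
\end{equation}
For a set $S$ of defects we define, on $\cH\gt\hat\bigotimes_{j\in S}H_j$,
$$Q^S_{A,z}=\DD_A+\sum_{j\in S}(\epsilon D_j+z_j\Gamma_j),\qquad A\in\mathcal A,\quad z\in[0,1]^S.$$

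\begin{lemma}\label{analysis}
For small $\epsilon>0$ the operators $Q^S_{A,z}$ are odd and self-adjoint on a common domain. Their resolvents are compact and norm continuous in $(A,z)$, and the family is equivariant under $\mathcal G$ and $G$. On the faces of the cube,
\begin{equation}\label{faces}
Q^S\big|_{z_j=0}=Q^{S\setminus j}+\epsilon D_j,\qquad\hat\gamma_j^{-1}\,Q^S\big|_{z_j=1}\,\hat\gamma_j=Q^{S\setminus j}+\epsilon D'_j .
\end{equation}
\end{lemma}

\begin{proof}
The graded sum $Q_0=\DD+\epsilon\sum D_j$ is self-adjoint, with $Q_0^2=\DD^2+\epsilon^2\sum D_j^2$. It has compact resolvent, the smooth $\cH^\infty$-valued sections form a core, and $\|\DD v\|\le\|Q_0v\|$. The operators $\psi(A)$ and $\psi(a_j)$ are bounded. The operator $\cl(\Theta_j)$ is symmetric, and (D1), (D3) and the compactness of $X_j$ give
$$\|\cl(\Theta_j)v\|\le C(\|Q_0v\|+\|v\|)$$
with $C$ independent of $\epsilon$. Choose $\epsilon$ with $\epsilon C|S|<1$. By the Kato--Rellich theorem, $Q^S_{A,z}$ is self-adjoint on the domain of $Q_0$ and has the same core. It depends continuously on $(A,z)$ as a bounded map from this domain. The statements on the resolvents follow.

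By (D2) and (D4), a lift of a loop supported in one arc commutes with the lifts, the currents and the operators $\psi(\,\cdot\,)$ supported in a disjoint arc. Hence lifts of elements of $\mathcal G$ commute with all $D_j$ and $\Gamma_j$, and equivariance under $\mathcal G$ follows from (D2). Equivariance under $G$ holds because all the data are invariant.

The first identity in \eqref{faces} is clear. For the second, note that $\hat\gamma_j$ commutes with $\psi(A)$, and with $D_i$ and $\Gamma_i$ for $i\ne j$. So the identity holds on smooth sections by \eqref{conj}, and these form a core for both sides.
\end{proof}

Suppose now that the defects in $S$ are balanced. Then \eqref{family} reads
$$\DD^S_{A,z}=Q^S_{A,z}+\sum_{j\in S}\bigl((1-z_j)m_j+z_j\hat\gamma_jm_j'\hat\gamma_j^{-1}\bigr).$$
This is a bounded perturbation of $Q^S_{A,z}$. It is equivariant under $\mathcal G$, though in general not under $G$. The unitaries $\hat\gamma_j$ commute with each other, so \eqref{faces} remains true for $\DD^S$, with $\epsilon D_j$ and $\epsilon D'_j$ replaced by $\epsilon D_j+m_j$ and $\epsilon D_j'+m_j'$. The latter operators are invertible. On each face the two summands anticommute, so $\DD^S_{A,z}$ has a spectral gap there which is uniform in all the remaining parameters. This proves part $(i)$ of Theorem \ref{main}. The class $[\DD^S]$ does not depend on $\epsilon$, $m_j$ or $m_j'$, since these vary in connected sets.

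\begin{remark}
A family over $G\times[0,1]^q$ which is invertible on the boundary is by definition a cocycle of degree shifted by $q$. If a family parametrized by $A$ alone is preferred, one applies Bott periodicity in the usual analytic form. One extends the family to $z\in\RR^q$ and adds a small multiple of the Dirac operator of $\RR^q$; see \cite{KL,vdD}. We shall not need this.
\end{remark}

\section{The classes of the coupled families}

We now fix $r$ defects in disjoint arcs, with classes $f_0,\dots,f_{r-1}\in I$. We assume that $\dim f_0=c$ and that the other defects are balanced. Choose $\epsilon$ as in Lemma \ref{analysis}. Choose $0<\delta<1$ smaller than the absolute value of every non-zero eigenvalue of the operators $\epsilon D_j$ and $\epsilon D_j'$.

To each defect we attach the graded $G$-$C^*$-algebra
$$M_j=\bigl\{(a,F)\in\CC\oplus C([0,1],\KK(H_j\oplus H_j')) \ \big|\ F(0)=aP_j,\ F(1)=aP_j'\bigr\}.$$
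Writing $\ev_j(a,F)=a$, we have an exact sequence
\begin{equation}\label{ses}
0\longrightarrow C_0\bigl((0,1),\KK(H_j\oplus H_j')\bigr)\longrightarrow M_j\xrightarrow{\ \ev_j\ }\CC\longrightarrow0 .
\end{equation}
Its connecting element in $E^G(\CC,\CC)=R$ is, up to sign, the difference of the graded representations $\ker D_j'$ and $\ker D_j$. That is, it equals $\pm f_j$. Put $M=M_0\gt\cdots\gt M_{r-1}$, and let $\ev\colon M\to\CC$ be the product of the $\ev_j$.

For $j\ge1$ there is also a non-equivariant class $\sigma_j\in E(M_j,C_0(-1,2))$. It is given by the homomorphism which sends $\phi\otimes(a,F)\in\mathcal S_\delta\gt M_j$ to the function
$$w\longmapsto\begin{cases}a\,\phi(-wm_j)P_j&-1\le w\le0,\\ \phi(0)F(w)&0\le w\le1,\\ a\,\phi((w-1)m_j')P_j'&1\le w\le2.\end{cases}$$
For $S\subset\{1,\dots,r-1\}$ let $\sigma_S\in E_{|S|}(M,\CC)$ be the product of the $\sigma_j$ for $j\in S$ and the $\ev_j$ for $j\notin S$.

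\begin{lemma}\label{basis}
The group $E_*(M,\CC)$ is a free $\ZZ/c$-module with basis $\{\sigma_S\}$.
\end{lemma}

\begin{proof}
On the ideal in \eqref{ses} the class $\sigma_j$ is induced by the inclusion $(0,1)\subset(-1,2)$, so it is an equivalence there. Hence $(\ev_j,\sigma_j)$ is a non-equivariant $E$-equivalence from $M_j$ to $\CC\oplus C_0(\RR)$ for $j\ge1$. For $j=0$ the connecting element is $\pm c$. So $E_*(M_0,\CC)$ is cyclic of order $c$, generated by $\ev_0$. The lemma follows by taking tensor products.
\end{proof}

The operators of Section 4 fit together into a single equivariant class.

\begin{proposition}\label{beta}
There is a class $\beta\in K_0^G(\cB\gt M)$ whose image under $\ev$ is $[\DD]$ and whose product with $\sigma_S$ is $[\DD^S]$, for every $S\subset\{1,\dots,r-1\}$.
\end{proposition}

\begin{proof}
By nuclearity, an element of $\cB\gt M$ is a collection of continuous functions
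$$F_S\colon[0,1]^S\to\cB\gt\hat\bigotimes_{j\in S}\KK(H_j\oplus H'_j),\qquad S\subset\{0,\dots,r-1\},$$
such that
\begin{equation}\label{match}
F_S|_{z_j=0}=F_{S\setminus j}\gt P_j,\qquad F_S|_{z_j=1}=F_{S\setminus j}\gt P'_j .
\end{equation}
On $\cH\gt(H_j\oplus H_j')$ consider the rotations
$$U_j(z)=\cos\frac{\pi z}2+\sin\frac{\pi z}2\begin{pmatrix}0&-\hat\gamma_j\\ \hat\gamma_j^{-1}&0\end{pmatrix}.$$
They are even $G$-invariant unitaries. By (D4) they commute with the action of $\mathcal G$, and with each other for different $j$. So $U_S(z)=\prod_{j\in S}U_j(z_j)$ is a multiplier of the algebra in which $F_S$ takes values. For $\phi\in\mathcal S_\delta$ we set
$$F_S(z)(A)=U_S(z)\,\phi(Q^S_{A,z})\,U_S(z)^{-1},$$
where $\phi(Q^S_{A,z})$ is extended by zero to the summands which involve some $H'_j$.

If $Q$ is odd and acts in the other tensor factors, then $(Q+\epsilon D_j)^2=Q^2+\epsilon^2D_j^2$. By the choice of $\delta$ this gives $\phi(Q+\epsilon D_j)=\phi(Q)\gt P_j$, and similarly for $D_j'$. Moreover $U_j(0)=1$, and conjugation by $U_j(1)$ sends $b\oplus0$ to $0\oplus\hat\gamma_j^{-1}b\hat\gamma_j$. Therefore \eqref{faces} implies \eqref{match}. We obtain a $G$-invariant graded homomorphism $\mathcal S_\delta\to\cB\gt M$, and we let $\beta$ be its class. Since $F_\emptyset(A)=\phi(\DD_A)$, its image under $\ev$ is $[\DD]$.

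We compute the product with $\sigma_S$ by the rule of Section 2. The maps $\ev_j$, $j\notin S$, select the functions indexed by subsets of $S$. For $j\in S$ the class $\sigma_j$ prolongs the $j$th interval to $[-1,2]$ and adds a multiple of $m_j$ or $m_j'$ on the two new pieces. Conjugation by the unitary multiplier $U_S$ has no effect in K-theory. The product is thus the class of the family
$$Q^S_{A,z}+\sum_{j\in S}\bigl(s_jm_j+s_j'\hat\gamma_jm_j'\hat\gamma_j^{-1}\bigr),$$
in which each triple $(z_j,s_j,s_j')$ runs along the broken line
$$(0,1,0),\quad(0,0,0),\quad(1,0,0),\quad(1,0,1).$$
This formula defines operators with compact and continuous resolvents for all values of the triples in $[0,1]^3$. By the argument of Section 4, they have a uniform spectral gap as soon as one triple equals $(0,1,0)$ or $(1,0,1)$. So we may straighten each broken line, keeping its end points fixed. The result is the family \eqref{family}.
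\end{proof}

For every separable $G$-$C^*$-algebra $B$, the product with $\beta$ is an $R$-linear map
$$\Phi_B\colon E^G_*(M,B)\longrightarrow K^G_*(\cB\gt B).$$
It is natural for morphisms in $E^G$ and compatible with long exact sequences. Forgetting the action, we also get a map $\Phi\colon E_*(M,\CC)\to K_*(\cB)$.

\begin{proposition}\label{iso}
Let $p$ be a prime, and suppose that $f_1,\dots,f_{r-1}$ generate $\cZ/p\cZ$. Then $\Phi$ becomes an isomorphism after tensoring with $\ZZ_{(p)}$.
\end{proposition}

\begin{proof}
We first show that $\Phi_\CC$ is an isomorphism after localization at $\mm_p$. The elements $f_0,\dots,f_{r-1}$ generate $I/\mm_pI$, so by Nakayama's lemma they generate $I_{\mm_p}$. If $p\nmid c$, then $f_0$ is a unit in $R_{\mm_p}$. If $p\mid c$, then $R_{\mm_p}$ is a regular local ring of dimension $r+1$ and $(R/I)_{\mm_p}$ has dimension one. In this case the $r$ generators form a regular sequence.

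Tensoring \eqref{ses} with $M'=M_0\gt\cdots\gt M_{j-1}$ gives a long exact sequence
$$\cdots\to E^G_q(M',\CC)\xrightarrow{\ \pm f_j\ }E^G_q(M',\CC)\xrightarrow{\ \ev_j^*\ }E^G_q(M'\gt M_j,\CC)\to E^G_{q-1}(M',\CC)\to\cdots.$$
We localize and argue by induction on $j$. In both cases $E^G_*(M,\CC)_{\mm_p}$ vanishes in odd degree, and in even degree it is the module $(R/I)_{\mm_p}$ generated by $\ev$. Since $\Phi_\CC(\ev)=[\DD]$, the claim follows from Theorem \ref{FHT}.

Let $\mathcal T$ be the class of algebras $B$ for which $\Phi_B$ is an isomorphism after localization at $\mm_p$. It contains $\CC$, and it is closed under finite sums and $E^G$-equivalence. If two terms of a short exact sequence lie in $\mathcal T$, then so does the third. As $G$ is simply connected, $C(G/T)$ is $KK^G$-equivalent to $\CC^{|W|}$ \cite{RS}, so it lies in $\mathcal T$. Let $T_i\subset T$ be the common kernel of the first $i$ fundamental weights. Then $G/T_i$ is the unit circle bundle of an equivariant line bundle over $G/T_{i-1}$. The exact sequence of the disc bundle and the Thom isomorphism show inductively that $C(G/T_i)\in\mathcal T$. For $i=r$ we obtain $C(G)\in\mathcal T$, with $G$ acting by translation.

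Finally, forgetting the action and evaluating at the identity element gives isomorphisms
$$K^G_*(\cB\otimes C(G))\cong K_*(\cB),\qquad E^G_*(M,C(G))\cong E_*(M,\CC).$$
The first is standard, and the second follows from the case $M=\CC$ by \eqref{ses} and the five lemma. They identify $\Phi_{C(G)}$ with $\Phi$. On these groups $R$ acts through the dimension, so localization at $\mm_p$ is localization at $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(iii)$]
By Proposition \ref{realize} there is a defect of class $f_0\in I$, with $\dim f_0=c$, in an arc disjoint from the given ones. Suppose first that $N=r-1$. Then Proposition \ref{iso} applies to every prime, so $\Phi$ is an isomorphism. By Lemma \ref{basis} and Proposition \ref{beta}, the classes $[\DD^S]=\Phi(\sigma_S)$ form a basis of $K_*(\cB)$ over $\ZZ/c$. Such a choice of defects exists by part $(ii)$, so $K_*(\cB)$ is a finite group annihilated by $c$.

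Now let $N$ be arbitrary and let $p$ be a prime dividing $c$. The ideal $I_{\mm_p}$ has height $r$, so it needs at least $r$ generators. Together with Proposition \ref{count} this shows that $\cZ/p\cZ$ has dimension exactly $r-1$. Hence $r-1$ of the given defects form a basis of it. By Proposition \ref{iso}, the families made from these defects generate the $p$-primary part of $K_*(\cB)$. Since this holds for every $p\mid c$, the theorem follows.
\end{proof}

\begin{example}\label{sun}
Let $G=SU(n)$ with $n\ge3$, so that $h=k+n$. The fusion ideal is generated by the symmetric powers $\Sym^{k+j}\CC^n$, $1\le j\le n-1$ \cite{Ge,BR}. Each of them is the class of a defect on the flag manifold itself.

Indeed, let $\lambda=(k+j)\varepsilon_1$, so that $\lambda+\rho=(h+j-1,n-2,\dots,1,0)$. Choose $i\ne1,\,n-j+1$ and put $\alpha=\varepsilon_1-\varepsilon_i$. Then $\lambda-h\alpha+\rho$ has two equal entries. Take $X=G/T$ and $\gamma(gT)=g\gamma_0g^{-1}$, where $\gamma_0$ is a loop in $T$ supported in the given arc. Its winding number is $\pm\alpha$, with the sign chosen so that $L$ has weight $h\alpha$. Let $\mathcal E$ be the Dolbeault bundle twisted by the weight $\lambda-h\alpha$. By the Borel--Weil--Bott theorem, $\ker D=0$ and $\ker D'=\Sym^{k+j}\CC^n$.

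Taking disjoint unions and reversing gradings, we get a balanced defect for every integer solution of
$$\sum_{j=1}^{n-1}u_j\binom{k+j+n-1}{n-1}=0 .$$
Here $m=0$, and $m'$ is a linear isometry between two sums of symmetric powers. The solutions form a lattice of rank $n-2$ which maps onto $\cZ$. Any basis of this lattice therefore gives, through \eqref{family}, a basis of $K^*(SU(n),h)$.

For $n=4$ and $k=0$ the dimensions are $4,10,20$, so $c=2$. We may take
$$f_1=5\,\CC^4-2\,\Sym^2\CC^4,\qquad f_2=2\,\Sym^2\CC^4-\Sym^3\CC^4 .$$
The families $\DD^\emptyset$ and $\DD^{\{1,2\}}$ form a basis of $K^1(SU(4),4)\cong(\ZZ/2)^2$. The families $\DD^{\{1\}}$ and $\DD^{\{2\}}$ form a basis of $K^0(SU(4),4)\cong(\ZZ/2)^2$.
\end{example}

\begin{thebibliography}{FHT2}

\bibitem[BR]{BR} P. Bouwknegt and D. Ridout, Presentations of Wess--Zumino--Witten fusion rings, \emph{Rev. Math. Phys.} 18 (2006), 201--232.

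\bibitem[Br]{Br} V. Braun, Twisted K-theory of Lie groups, \emph{J. High Energy Phys.} 03 (2004), 029.

\bibitem[DK]{DK} P. Donovan and M. Karoubi, Graded Brauer groups and K-theory with local coefficients, \emph{Publ. Math. IH\'ES} 38 (1970), 5--25.

\bibitem[Do1]{Do1} C. L. Douglas, On the twisted K-homology of simple Lie groups, \emph{Topology} 45 (2006), 955--988.

\bibitem[Do2]{Do2} C. L. Douglas, Fusion rings of loop group representations, \emph{Comm. Math. Phys.} 319 (2013), 395--423.

\bibitem[vdD]{vdD} K. van den Dungen, The index of generalised Dirac--Schr\"odinger operators, \emph{J. Spectr. Theory} 9 (2019), 1459--1506.

\bibitem[FHT1]{FHT1} D. S. Freed, M. J. Hopkins and C. Teleman, Loop groups and twisted K-theory I, \emph{J. Topol.} 4 (2011), 737--798.

\bibitem[FHT2]{FHT2} D. S. Freed, M. J. Hopkins and C. Teleman, Loop groups and twisted K-theory II, \emph{J. Amer. Math. Soc.} 26 (2013), 595--644.

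\bibitem[GG]{GG} M. R. Gaberdiel and T. Gannon, The charges of a twisted brane, \emph{J. High Energy Phys.} 01 (2004), 018.

\bibitem[GGR]{GGR} M. R. Gaberdiel, T. Gannon and D. Roggenkamp, The D-branes of SU($n$), \emph{J. High Energy Phys.} 07 (2004), 015.

\bibitem[Ge]{Ge} D. Gepner, Fusion rings and geometry, \emph{Comm. Math. Phys.} 141 (1991), 381--411.

\bibitem[GW]{GW} R. Goodman and N. R. Wallach, Structure and unitary cocycle representations of loop groups and the group of diffeomorphisms of the circle, \emph{J. Reine Angew. Math.} 347 (1984), 69--133.

\bibitem[HLS]{HLS} M. Harada, G. D. Landweber and R. Sjamaar, Divided differences and the Weyl character formula in equivariant K-theory, \emph{Math. Res. Lett.} 17 (2010), 507--527.

\bibitem[HaM]{HaM} A. J. Harju and J. Mickelsson, Twisted K-theory constructions in the case of a decomposable Dixmier--Douady class, \emph{J. K-Theory} 14 (2014), 247--272.

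\bibitem[HM]{HM} P. Hekmati and J. Mickelsson, Projective families of Dirac operators on a Banach Lie groupoid, \emph{J. Noncommut. Geom.} 10 (2016), 1--28.

\bibitem[HG]{HG} N. Higson and E. Guentner, Group $C^*$-algebras and K-theory, in \emph{Noncommutative Geometry}, Lecture Notes in Math. 1831, Springer, 2004, 137--251.

\bibitem[Ho]{Ho} L. Hodgkin, On the K-theory of Lie groups, \emph{Topology} 6 (1967), 1--36.

\bibitem[KL]{KL} J. Kaad and M. Lesch, Spectral flow and the unbounded Kasparov product, \emph{Adv. Math.} 248 (2013), 495--530.

\bibitem[KK]{KK} B. Kostant and S. Kumar, $T$-equivariant K-theory of generalized flag varieties, \emph{J. Differential Geom.} 32 (1990), 549--603.

\bibitem[LSS]{LSS} T. Lam, A. Schilling and M. Shimozono, K-theory Schubert calculus of the affine Grassmannian, \emph{Compos. Math.} 146 (2010), 811--852.

\bibitem[MMS]{MMS} J. Maldacena, G. Moore and N. Seiberg, D-brane instantons and K-theory charges, \emph{J. High Energy Phys.} 11 (2001), 062.

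\bibitem[Me]{Me} E. Meinrenken, On the quantization of conjugacy classes, \emph{Enseign. Math.} 55 (2009), 33--75.

\bibitem[Mi04]{Mi04} J. Mickelsson, Gerbes, (twisted) K-theory, and the supersymmetric WZW model, in \emph{Infinite Dimensional Groups and Manifolds}, IRMA Lect. Math. Theor. Phys. 5, de Gruyter, 2004, 93--107.

\bibitem[Mi08]{Mi08} J. Mickelsson, From gauge anomalies to gerbes and gerbal actions, in \emph{Motives, Quantum Field Theory, and Pseudodifferential Operators}, Clay Math. Proc. 12, Amer. Math. Soc., 2010; arXiv:0812.1640.

\bibitem[PS]{PS} A. Pressley and G. Segal, \emph{Loop Groups}, Oxford University Press, 1986.

\bibitem[Ro]{Ro} J. Rosenberg, Continuous-trace algebras from the bundle theoretic point of view, \emph{J. Austral. Math. Soc. Ser. A} 47 (1989), 368--381.

\bibitem[RS]{RS} J. Rosenberg and C. Schochet, The K\"unneth theorem and the universal coefficient theorem for equivariant K-theory and KK-theory, \emph{Mem. Amer. Math. Soc.} 62 (1986), no. 348.

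\bibitem[St]{St} R. Steinberg, On a theorem of Pittie, \emph{Topology} 14 (1975), 173--177.

\bibitem[TL]{TL} V. Toledano Laredo, Integrating unitary representations of infinite-dimensional Lie groups, \emph{J. Funct. Anal.} 161 (1999), 478--508.

\bibitem[Wa]{Wa} A. Wassermann, Operator algebras and conformal field theory III, \emph{Invent. Math.} 133 (1998), 467--538.

\end{thebibliography}

\end{document}
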